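\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ntn}[thm]{Notation}
\numberwithin{equation}{section}

\newcommand{\fin}{\hfill\ensuremath{\diamond}}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pD}{{}^{\mathfrak p}\!D}
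\newcommand{\pH}{{}^{\mathfrak p}\mathcal H}
\newcommand{\ptau}{{}^{\mathfrak p}\tau}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\coker}{coker}

\begin{document}
\title{On the variation of Lyubeznik tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to an additive constant, the ways in which the Lyubeznik table of the cone over a complex projective variety can vary with the polarization. This is done in every dimension and for every Picard number, separately for arbitrary, integral and normal varieties. In particular, all Lyubeznik numbers of a variety of Picard number one are independent of the embedding, which answers a question of Reichelt, Walther and Zhang.
\end{abstract}
\maketitle
\tableofcontents

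\section{Introduction}

\begin{ntn}
The base field is $\CC$, and cohomology has rational coefficients. A \emph{variety} is a reduced projective scheme, possibly reducible. For a variety $X$, let $N^1(X)\subseteq H^2(X)$ be the span of the Chern classes of line bundles. Its dimension is the \emph{Picard number}. Given an embedding $X\subseteq\PP^{N-1}$, we write $\ell\in N^1(X)$ for the hyperplane class and $Y\subseteq\CC^N$ for the cone. The ideals of $Y$ and of its vertex in $R=\CC[x_1,\dots,x_N]$ are $I$ and $\mathfrak m$. Unless stated otherwise, $d=\dim X$.\fin
\end{ntn}

Lyubeznik \cite{Ly} attached to the vertex of $Y$ the numbers
\[
\lambda_{p,q}(Y)=\dim_\CC\Hom_R\bigl(R/\mathfrak m,H^p_{\mathfrak m}(H^{N-q}_I(R))\bigr),
\]
which form the \emph{Lyubeznik table} $\Lambda(Y)$. He later asked whether this table is determined by $X$. It is if $X$ is smooth \cite{GS,Sw} or a rational homology manifold \cite{RSW}, and in prime characteristic the answer is always positive \cite{Zh}. Reichelt, Saito and Walther \cite{RSW} expressed the rows $p\ge2$ through the action of $\ell$ on perverse cohomology, and found reducible varieties for which the answer is negative. Wang \cite{Wa} gave irreducible ones. Both articles leave the normal case open.

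Reichelt, Walther and Zhang showed that the rows $p\ge2$ do not depend on the embedding if $X$ has Picard number one, and asked whether this holds for the entire table \cite[Lemma 3.2, Problem 3.3]{RWZ}. For equi-dimensional $X$ they proved it for surfaces, for threefolds with Serre's condition $(S_2)$, and for fourfolds with $(S_3)$ \cite[Theorems 3.20--3.22]{RWZ}.

We obtain the general answer as the simplest case of a description of all the functions $\ell\mapsto\Lambda(Y)$ that exist. Let $e_{p,q}$ be the table with entry $1$ in position $(p,q)$ and zeros elsewhere.

\begin{dfn}\label{dfn-system}
Let $V$ be a finite-dimensional $\QQ$-vector space. A function $\varphi\colon V\smallsetminus\{0\}\to\NN$ is \emph{semicontinuous} if every set $\{\varphi\ge t\}$ is cut out by homogeneous polynomials. Such a function is constant on rays, and it is bounded by Noetherianity. A difference of two semicontinuous functions is \emph{constructible}.

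A \emph{$d$-system} on $V$ is a collection of semicontinuous functions
\[
u_{p,q}\quad(4\le q\le d+1,\ 0\le p\le q-3),\qquad v_q\quad(3\le q\le d)
\]
that satisfies, whenever the indices are in range,
\[
u_{0,d+1}=0,\qquad u_{1,d+1}=v_d,\qquad u_{2,d+1}=u_{0,d}.
\]
It is of \emph{integral type} if $u_{p,p+3}=0$ for $1\le p\le d-3$. It is of \emph{normal type} if $v_3=u_{0,4}=0$ and $u_{p,p+3}=0$ for all $p\ge1$. Its \emph{table function} is
\[
\Phi=\sum_{p,q}u_{p,q}\cdot(e_{p,q}+e_{p+1,q})+\sum_q v_q\cdot(e_{0,q}-e_{1,q+1}).\tag*{$\diamond$}
\]
\end{dfn}

For example, $\Phi=v_3\cdot(e_{0,3}+e_{2,4})$ when $d=3$.

\begin{thm}\label{thm-main}\leavevmode
\begin{enumerate}
\item For every variety $X$ of dimension $d$ there are a $d$-system on $N^1(X)$ and an integer table $\Lambda_0$ such that, for every embedding of $X$,
\begin{equation}\label{eqn-main}
\Lambda(Y)=\Lambda_0+\Phi(\ell).
\end{equation}
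The system can be taken of integral type if $X$ is equi-dimensional, and of normal type if $X$ is normal.
\item Conversely, let $d\ge3$, and fix a $d$-system on a space $V\ne0$ and a basis of $V$. Then there are a connected variety $X$ of dimension $d$, an isomorphism $V\cong N^1(X)$ making the basis vectors ample, and a table $\Lambda_0$, such that \eqref{eqn-main} holds for every embedding of $X$. One can take $X$ integral if the system is of integral type, and normal if it is of normal type.
\end{enumerate}
\end{thm}

We do not prescribe the constant $\Lambda_0$ in (2).

\begin{cor}\label{cor-main}\leavevmode
\begin{enumerate}
\item A variety has only finitely many Lyubeznik tables, and $\Lambda(Y)$ depends only on the ray of $\ell$. In particular, it is independent of the embedding if $X$ has Picard number one.
\item Up to additive constants and restriction to hyperplane classes, the functions $\ell\mapsto\lambda_{p,q}(Y)$ that occur in a given row $p\ne1$ are exactly the semicontinuous ones. Those in row $p=1$ are exactly the constructible ones.
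\end{enumerate}
\end{cor}
\begin{proof}
Part (1) is immediate from \eqref{eqn-main}. For (2), negative coefficients occur in $\Phi$ only in row $1$. Moreover, $\Phi_{0,3}=v_3$, $\Phi_{1,4}=u_{0,4}+u_{1,4}-v_3$, and $\Phi_{p,p+2}=u_{p-1,p+2}$ for $p\ge2$, and these functions can be chosen freely when $d$ is large.
\end{proof}

Section 2 proves Theorem \ref{thm-main}(1) by extending the formula of \cite{RSW} to the first two rows. It also treats the \v Cech--de Rham numbers of \cite{RWZ}. Section 3 proves the converse for arbitrary and for integral varieties, and shows that Cohen--Macaulay threefolds of Picard number two can have any number of tables. Section 4 deals with normal varieties. Two ideas in the constructions have earlier sources: gluing along divisors to make the rank of $\ell$ drop comes from \cite[2.1]{RSW}, and identifying two copies of a subvariety to shift perverse cohomology comes from \cite{Wa}.

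\medskip
\noindent\textbf{Facts from the literature.}

\begin{rmk}\label{rmk-facts}
Functors on constructible complexes are derived, and $H^a(\cK)$ denotes hypercohomology. We write $D^{\ge m}$ for the standard and $\pD^{\ge m}$ for the perverse $t$-structure.
\begin{enumerate}
\item (\cite{BBD,Di}) If $i$ is the inclusion of a point, then $i^*\pD^{\le m}\subseteq D^{\le m}$ and $i^!\pD^{\ge m}\subseteq D^{\ge m}$. One has $D^{\ge m}\subseteq\pD^{\ge m}$, and a perverse sheaf with support of dimension at most $e$ lies in $D^{\ge-e}$. Finite direct images are perverse exact, and $g_!$ preserves $\pD^{\ge m}$ if $g$ is affine. Always $\QQ_X\in\pD^{\le d}$, and $\QQ_X[d]$ is perverse if $X$ is locally a set-theoretic complete intersection of pure dimension $d$.
\item (\cite{Sa1}, \cite[4.5, 4.6]{Sa2}) A complex of mixed Hodge modules has weights $\le w$ (that is, each $\pH^m$ has weights $\le w+m$) if and only if each stalk $\cH^a_x$ has weights $\le w+a$. If $\cM$ is a pure Hodge module on a variety, then by hard Lefschetz ample classes act injectively on $H^a(\cM)$ for $a<0$.
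\item (\cite[Proposition 1]{RSW}, dualized) If $i$ is the inclusion of the vertex into $Y$, then $\lambda_{p,q}(Y)=\dim H^{-p}(i^*\,\pH^q\QQ_Y)$.
\item (\cite[Corollary 1.4.38]{La}) A class in $N^1(X)$ of degree zero on all curves is zero. So pullback along a surjection of varieties is injective on $N^1$.
\item (\cite[Theorems 2.2 and 5.4]{Fe}) Let $Z\subseteq E$ be a closed embedding and $Z\to Z'$ a finite morphism of varieties. The pushout $E\sqcup_ZZ'$ exists as a reduced proper scheme. It is also the topological pushout, and $E\sqcup Z'$ maps finitely onto it. Line bundles on $E$ and $Z'$ that agree on $Z$ can be glued, and the result is ample if both are.\fin
\end{enumerate}
\end{rmk}

\section{Lyubeznik numbers of cones}

\subsection{Defects}

For a constructible complex $\cK$ put
\[
P_q(\cK)=(\pH^q\cK)[-q],\qquad T_q(\cK)=\ptau_{\ge q}\cK .
\]
If $\cK=\QQ_X$ we write $P_q(X)$ and $T_q(X)$, or just $P_q$ and $T_q$. For a complex $\cK$ on $X$ let
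\[
k^a(\cK)=\dim\ker\bigl(\ell\colon H^a(\cK)\to H^{a+2}(\cK)\bigr).
\]
The map is linear in $\ell\in N^1(X)$, so $k^a(\cK)$ is a semicontinuous function of $\ell$.

\begin{dfn}\label{dfn-defect}
The \emph{defects} of $X$ are the functions
\[
u_{0,q}=k^{q-3}(T_q),\qquad u_{p,q}=k^{q-p-2}(P_{q-1})\quad(p\ge1),\qquad v_q=k^{q-2}(T_q).
\]
The superscript is the \emph{degree} of the defect, and of the corresponding member of a system.\fin
\end{dfn}

Since $T_{d+1}=0$ and $T_d=P_d$, the defects indexed as in Definition \ref{dfn-system} form a $d$-system. Integral type means that $k^1(P_q)=0$ for $3\le q<d$. Normal type means that all members of degree one vanish.

\begin{lem}\label{lem-low}
Let $\ell$ be ample, let $q\ge1$, and let $\cK$ be $P_q$ or $T_q$.
\begin{enumerate}
\item $H^a(\cK)=0$ for $a<0$, and $k^0(\cK)=0$.
\item If $q\ge2$ and $X$ is normal, then $k^1(\cK)=0$.
\item If $q\ge2$ and $X$ has no irreducible component of dimension $q$, then $k^1(P_q)=0$.
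\end{enumerate}
\end{lem}
\begin{proof}
Let $X_i$ be the irreducible components of $X$, and put $\cI=\bigoplus_i\mathrm{IC}_{X_i}[-\dim X_i]$. This complex is pure of weight zero and lies in $D^{\ge0}$. Complete the natural map to a triangle $\cG\to\QQ_X\to\cI$ of complexes of mixed Hodge modules. The stalk $\cH^0(\cI)_x$ has one summand $\QQ$ for each point over $x$ in the normalization. Hence $\cH^a(\cG)_x$ is a quotient of $\cH^{a-1}(\cI)_x$ for all $a$. So $\cG$ has weights $\le-1$, and $\cG\in D^{\ge c}$ with $c=1$ in general and $c=2$ for normal $X$.

The map $\pH^m\QQ_X\to\pH^m\cI$ is onto, because its target is a sum of intersection complexes and it is generically onto each. Its kernel is therefore $\cG_m:=\pH^m\cG$.

Let $z$ be a general point of an $e$-dimensional component of $\Supp\cG_m$, and let $\Sigma$ be a normal slice at $z$ for a Whitney stratification adapted to $\cG$. Then $\pH^{m-e}(\cG|_\Sigma)=\cG_m|_\Sigma[-e]$ is a nonzero skyscraper. As $\cG|_\Sigma\in D^{\ge c}\subseteq\pD^{\ge c}$, we get $e\le m-c$. Thus $\cG_m[-m]\in D^{\ge c}$ for all $m$. Consequently, for $a<c$ the group $H^a(\cK)$ embeds into the sum of the $IH^a(X_i)$ with $\dim X_i\ge q$. Hard Lefschetz gives (1) and (2).

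In (3), $\pH^q\QQ_X=\cG_q$ has weights $\le q-1$. Take $m=q$ and $e=q-1$ above. The skyscraper is then the lowest perverse cohomology of $\cG|_\Sigma$. So its stalk is $H^1_{\{z\}}(\cG|_\Sigma)\subseteq\cH^1(\cG)_z$, which has weight zero. Thus $\cG_q$ is pure of weight $q-1$ near $z$. It follows that $W_{q-2}\cG_q$ has support of dimension at most $q-2$. Therefore $H^1(P_q)=H^{1-q}(\cG_q)$ embeds into $H^{1-q}(\mathrm{gr}^W_{q-1}\cG_q)$, and hard Lefschetz applies again.
\end{proof}

\subsection{A formula for the table}

Let $Y^\circ$ be the punctured cone, with projection $\pi\colon Y^\circ\to X$. For a complex $\cK$ on $X$ set
\[
h^a(\cK)=\dim H^a(\pi^*\cK),\qquad
\gamma^a(\cK)=\dim H^a(\cK)-\dim H^{a-1}(\cK)+k^{a-1}(\cK).
\]
The Gysin sequence \cite[(1.3.2)]{RSW}
\[
H^{a-2}(\cK)\xrightarrow{\ \ell\ }H^a(\cK)\to H^a(\pi^*\cK)\to H^{a-1}(\cK)\xrightarrow{\ \ell\ }H^{a+1}(\cK)
\]
gives
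\begin{equation}\label{eqn-gysin}
h^a(\cK)=\gamma^a(\cK)+\gamma^{a-1}(\cK).
\end{equation}
The last of the following formulas is due to \cite{RSW}.

\begin{prop}\label{prop-formula}
The columns $q\le1$ of $\Lambda(Y)$ do not depend on the embedding. For $q\ge2$,
\begin{align*}
\lambda_{0,q}&=h^{q-1}(T_q),\\
\lambda_{1,q}&=\gamma^{q-2}(T_q)-\gamma^{q-2}(T_{q-1})+\gamma^{q-2}(P_{q-1}),\\
\lambda_{p,q}&=h^{q-p}(P_{q-1})\qquad(p\ge2).
\end{align*}
\end{prop}
\begin{proof}
By Remark \ref{rmk-facts}(3), $\lambda_{p,q}=\dim H^{q-p}(i^*P_q(Y))$. Since $\pi^*[1]$ is perverse exact, $P_m(Y)$ and $T_m(Y)$ restrict on $Y^\circ$ to $\pi^*P_{m-1}$ and $\pi^*T_{m-1}$. For $\cK=P_m(Y)$ or $T_m(Y)$ there is a triangle
\begin{equation}\label{eqn-vertex}
i^!\cK\to i^*\cK\to R\Gamma(Y^\circ,\cK)\xrightarrow{+1}
\end{equation}
whose first term lies in $D^{\ge m}$. Hence, for $a\le m-2$,
\begin{equation}\label{eqn-stalk}
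H^a(i^*P_m(Y))=H^a(\pi^*P_{m-1}),\qquad H^a(i^*T_m(Y))=H^a(\pi^*T_{m-1}).
\end{equation}
This proves the formula for $p\ge2$. In the triangle $i^*\,\ptau_{<m}\QQ_Y\to\QQ\to i^*T_m(Y)$ the first term lies in $D^{\le m-1}$, so
\begin{equation}\label{eqn-vanish}
H^a(i^*T_m(Y))=0\qquad\text{for }a\ge\max(m-1,1).
\end{equation}

Let $q\ge2$, and apply $i^*$ to the triangle $P_q(Y)\to T_q(Y)\to T_{q+1}(Y)$. By \eqref{eqn-vanish} we obtain $H^q(i^*P_q(Y))\cong H^{q-1}(i^*T_{q+1}(Y))$, which gives $\lambda_{0,q}$ by \eqref{eqn-stalk}. We also obtain a bounded exact sequence
\begin{multline*}
\cdots\to H^{q-2}(i^*P_q(Y))\to H^{q-2}(i^*T_q(Y))\\
\to H^{q-2}(i^*T_{q+1}(Y))\to H^{q-1}(i^*P_q(Y))\to0.
\end{multline*}
All terms but the last are given by \eqref{eqn-stalk}. Therefore
\[
\lambda_{1,q}=\sum_{a\le q-2}(-1)^{q-a}\bigl(h^a(T_q)-h^a(T_{q-1})+h^a(P_{q-1})\bigr),
\]
and this sum telescopes by \eqref{eqn-gysin}.

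Finally, $Y$ has no isolated point, so $T_1(Y)=\QQ_Y$ and column $0$ vanishes. By \eqref{eqn-stalk}, \eqref{eqn-vanish} and Lemma \ref{lem-low}(1), $i^*T_2(Y)$ is the space $H^0(T_1)$ in degree zero. Column $1$ records the kernel and cokernel of the natural map $\QQ\to H^0(T_1)$, which does not involve $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}(1)]
Modulo terms that do not depend on $\ell$, Proposition \ref{prop-formula} and \eqref{eqn-gysin} say that
\[
\lambda_{0,q}\equiv u_{0,q}+v_q,\quad
\lambda_{1,q}\equiv u_{0,q}+u_{1,q}-v_{q-1},\quad
\lambda_{p,q}\equiv u_{p-1,q}+u_{p,q}\quad(p\ge2),
\]
where $u$ and $v$ are the defects of $X$. Those of degree at most zero vanish on ample classes by Lemma \ref{lem-low}(1). So \eqref{eqn-main} holds for the system of defects. We may replace by zero each member that vanishes on all ample classes. Parts (2) and (3) of that lemma then give the assertions on the type.
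\end{proof}

\subsection{\v Cech--de Rham numbers}

For $j\ge2$, the \v Cech--de Rham number $\rho^j_{p,q}(Y)$ is the dimension of $E_j^{N-p,N-q}$ in the hypercohomology spectral sequence with $E_2^{a,b}=H^a_{\mathrm{dR}}(H^b_I(R))$. Its invariance under Veronese maps is proved for $j=2$ and $p\ge2$ in \cite[Theorem 2.18]{RWZ}.

\begin{prop}
Every $\rho^j_{p,q}(Y)$ is given by a constructible function of $\ell$. In particular, it is invariant under Veronese maps, and it is independent of the embedding if $X$ has Picard number one.
\end{prop}
\begin{proof}
By the Riemann--Hilbert correspondence, the spectral sequence is dual to the one obtained by applying $R\Gamma_c(Y,-)$ to the perverse truncations of $\CC_Y$. On these conic complexes, $R\Gamma_c(Y,-)=i^!$. As for any finitely filtered complex of vector spaces, the dimensions of its terms are thus fixed integer combinations of the ranks of the maps
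\[
H^a(i^!T_m(Y))\to H^a(i^!T_{m'}(Y)),\qquad 1\le m\le m'.
\]
The target vanishes for $a<m'$. For $a=m'=1$ the map is the identity of $\tilde H^0(X)$. In all other cases \eqref{eqn-vertex} and \eqref{eqn-vanish} identify it with $H^{a-1}(\pi^*T_{m-1})\to H^{a-1}(\pi^*T_{m'-1})$. By the long exact sequence, its rank is an alternating sum of numbers $h^b(\cK)$, where $\cK$ is $T_{m-1}$, $T_{m'-1}$, or the cone of the map between them. Now use \eqref{eqn-gysin}.
\end{proof}

\section{Varieties with prescribed defects}

From now on $V$ and its basis $b_1,\dots,b_r$ are fixed. Let $U\supseteq V$ be finite-dimensional. A \emph{$U$-marking} of a variety $Z$ is a linear map $U\to\Pic(Z)\otimes\QQ$ under which the $b_i$ are ample. A \emph{marking} is a $V$-marking. By Remark \ref{rmk-facts}(5), pushouts of compatibly marked varieties are projective and marked.

The letter $\ell$ now ranges over the elements of $V$ that are ample on the variety at hand. A marked variety \emph{realizes} a system if each of its defects differs by a constant from the corresponding member. By Section 2, it suffices for Theorem \ref{thm-main}(2) to realize the given system by a suitable $X$ with $N^1(X)=V$. We grade $\Sym U$ by placing $U$ in degree two.

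\subsection{Envelopes and gluing}

We need the following standard form of the Lefschetz theorem.

\begin{lem}\label{lem-lef}
Let $S$ be a variety with $\QQ_S[\dim S]$ perverse, and let $W$ be a product of projective spaces. Let $E\subseteq S\times W$ be the zero set of $c\ge1$ sections of ample line bundles, with projection $f\colon E\to S$. Put $n=\dim S+\dim W-c$. Then the cone $\cC$ of $\QQ_S\otimes H^\bullet(W)\to f_*\QQ_E$ lies in $\pD^{\ge n}$, and $H^a(\cC)=0$ for $a<n$.
\end{lem}
\begin{proof}
We have $\cC=g_!\QQ_O[1]$, where $g\colon O\to S$ is the projection of the complement of $E$. The set $O$ is a union of $c$ affine open sets, and $\QQ_O[n+c]$ is perverse. Remark \ref{rmk-facts}(1) and Mayer--Vietoris give $g_!\QQ_O\in\pD^{\ge n+1}$. The same argument applies to the map from $O$ to a point.
\end{proof}

\begin{lem}\label{lem-env}
Let $Z$ be a $U$-marked variety, possibly empty.
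\begin{enumerate}
\item $Z$ embeds into a product $W$ of projective spaces of arbitrarily large dimensions, so that its marking extends to a $U$-marking $U\cong\Pic(W)\otimes\QQ$.
\item Let $n\ge2$ and $n>\dim Z$. Then $Z$ lies in an integral $n$-dimensional complete intersection $E\subseteq W$ that is smooth away from $Z$, and for which $\Sym U\to H^\bullet(E)$ is bijective in degrees $<n$ and injective in degree $n$.
\end{enumerate}
\end{lem}
\begin{proof}
The elements of $U$ that are ample on $Z$ form an open cone. Extend $b_1,\dots,b_r$ to a basis $b_1,\dots,b_t$ inside it. For small rational $\epsilon>0$, the vectors $h_i=b_i-\epsilon\sum_jb_j$ form another basis inside the cone, and every $b_i$ has strictly positive coordinates in this basis. Very ample multiples of the $h_i$ define the embedding in (1).

For (2), take factors of dimension greater than $n$, and intersect $\dim W-n$ general hypersurfaces of high degree through $Z$. By Bertini, $E\smallsetminus Z$ is smooth and irreducible of dimension $n$. No component of $E$ lies in $Z$, as $\dim Z<n$. So $E$ is a generically reduced irreducible complete intersection, hence integral. Now apply Lemma \ref{lem-lef} with $S$ a point.
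\end{proof}

We call $E$ a \emph{$U$-envelope} of $Z$, and a \emph{smooth $U$-envelope} if $Z=\emptyset$. The complex $\QQ_E[n]$ is perverse, and each nonzero element of $U$ acts injectively on $H^a(E)$ for $a\le n-2$. So all defects of $E$ vanish.

\begin{lem}\label{lem-tri}
Let $\cK\to\cE\to\cQ\xrightarrow{+1}$ be a triangle on a marked variety. Assume that $\cE\in\pD^{\ge n}$ and that $k^a(\cE)=0$ for $a\le n-2$. Then $P_q(\cK)=P_{q-1}(\cQ)[-1]$ for $q<n$. For $a+2\le q\le n$, the number $k^a(T_q(\cK))$ is the dimension of the kernel of $\ell$ on the part of degree $a-1$ of
\[
M=\coker\bigl(H^\bullet(\cE)\to H^\bullet(T_{q-1}(\cQ))\bigr).
\]
\end{lem}
\begin{proof}
The map $\cQ[-1]\to\cK$ is an isomorphism on $\ptau_{<n}$, which gives the first claim. For $q\le n$ the octahedral axiom then yields a triangle $T_q(\cK)\to\cE\to T_{q-1}(\cQ)$. So there are exact sequences $0\to M^{a-1}\to H^a(T_q(\cK))\to H^a(\cE)$, compatible with $\ell$. For $a\le n-2$ the class $\ell$ is injective on the last term.
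\end{proof}

\begin{dfn}
A \emph{datum} $\cD$ consists of a variety $B$, a space $U=V\oplus U'$, and two $U$-markings $\alpha,\alpha'$ of $B$ that agree on $V$. They induce two ring homomorphisms $\Sym U\to H^\bullet(B)$. The image of their difference is a $\Sym V$-module, denoted $J$.

The \emph{sum} of two data lives on $B_1\sqcup B_2$, with $U'=U'_1\oplus U'_2$. Both of its markings send $U'_1$ to zero on $B_2$, and $U'_2$ to zero on $B_1$.\fin
\end{dfn}

Evaluating on monomials shows that $J=J_1\oplus J_2$ for a sum.

\begin{prop}\label{prop-glue}
Let $\cD$ be a datum, $n\ge3$ and $n>\dim B$. There is an integral marked $n$-fold $X=X(\cD,n)$ with $N^1(X)=V$ such that, for $3\le q\le n$ and $a\le q-2$:
\begin{enumerate}
\item $k^a(P_q(X))=k^{a-1}(P_{q-1}(B))$ if $q<n$;
\item $k^a(T_q(X))$ is the dimension of the kernel of $\ell$ in degree $a-1$ on the quotient of $H^\bullet(T_{q-1}(B))$ by the image of $J$.
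\end{enumerate}
In particular, the defects of $X(\cD,n)$ are additive in $\cD$.
\end{prop}
\begin{proof}
We may assume that $\alpha-\alpha'\colon U'\to N^1(B)$ is injective. Indeed, otherwise add to $B$ one disjoint line for each coordinate function on $U'$. On it let the $b_i$ have degree one, let $\alpha|_{U'}$ be that coordinate, and let $\alpha'|_{U'}=0$. This changes neither $P_{q-1}(B)$ nor $T_{q-1}(B)$ for $q\ge3$.

Let $E$ be an $n$-dimensional $U$-envelope of $B\sqcup B$, marked by $\alpha$ on one copy and by $\alpha'$ on the other. Let $\nu\colon E\to X$ identify the two copies. Then $X$ is integral and marked. The space $N^1(X)$ embeds into $N^1(E)=U$, contains $V$, and is killed by $\alpha-\alpha'$. So it equals $V$. Now apply Lemma \ref{lem-tri} to
\[
0\to\QQ_X\to\nu_*\QQ_E\to\QQ_B\to0 .
\]
The last map is the difference of the two restrictions, and in degrees $<n$ it sends $H^\bullet(E)$ onto $J$.
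\end{proof}

\subsection{Defects of degree one}

Let $\varphi$ be a semicontinuous function on $V$.

\begin{lem}\label{lem-lin}
There are spaces $A=\QQ^s$, $V'=V\oplus H$ and $\Theta\subseteq A\otimes V'$ such that
\begin{enumerate}
\item $\dim\{x\in A: x\otimes\ell\in\Theta\}=\varphi(\ell)$ for all nonzero $\ell\in V$;
\item $\Theta\cdot V'=A\otimes\Sym^2V'$.
\end{enumerate}
\end{lem}
\begin{proof}
We first find a linear map $\mu\colon V\to\Hom(A,A')$ with $\dim\ker\mu(\ell)=\varphi(\ell)$. The function $\varphi$ is the sum of the indicator functions of the sets $\{\varphi\ge t\}$ with $t\ge1$. Using direct sums, we may thus assume that it is the indicator function of the zero set of some forms, all of one degree $m$. Let $A\subseteq V^{\otimes m}$ consist of the symmetric tensors annihilated by these forms, and put
\[
\mu(\ell)x=\ell\wedge x\in\textstyle\bigwedge^2V\otimes V^{\otimes(m-1)}.
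\]
A symmetric tensor with $\ell\wedge x=0$ is a multiple of $\ell^{\otimes m}$, and $\ell^{\otimes m}\in A$ exactly if the forms vanish at $\ell$. So $\mu$ is as required. Adding copies of the injection $\QQ\to V$, $1\mapsto\ell$, we arrange that $s=\dim A\ge2$.

Let $H=\Hom(A,A')$, and extend $\mu$ to $V'$ by the identity of $H$. Let $\Theta$ be the kernel of the resulting surjection $A\otimes V'\to A'$. Then (1) holds.

For (2), consider the module $(A\otimes\Sym V')/(\Theta)$, whose linear part is $A'$. We must show that $V'A'=0$ in it. The space $V'$ is spanned by elements $w$ for which $\mu(w)$ has rank at most one. For such $w$ choose $0\ne x\in\ker\mu(w)$. Then $A'=V'x$, and so $wA'=V'wx=0$.
\end{proof}

\begin{exa}\label{exa-basic}
Let $m\ge2$, let $F$ be a smooth $V'$-envelope of dimension $m$, and let $B$ be the disjoint union of $s$ copies of $F$. Thus $H^\bullet(B)=A\otimes H^\bullet(F)$. With $U'=H\oplus\Theta$ and $\one=(1,\dots,1)\in A$, define a datum $\cD_m(\varphi)$ by
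\[
\alpha(w,\theta)=\one\otimes w+\theta,\qquad\alpha'(w,\theta)=\one\otimes w\qquad(w\in V',\ \theta\in\Theta).
\]
Here $J$ is a $\Sym V'$-module with $J^0=0$ and $J^2=\Theta$.

Let $1\le a\le m-1$. Then the kernel of $\ell$ on $H^\bullet(B)/J$ in degree $a-1$ has dimension $\varphi(\ell)$ if $a=1$, and constant dimension if $a\ge2$. Indeed, the case $a=1$ is Lemma \ref{lem-lin}(1). For even $a$ we have $H^{a-1}(B)=0$. For $a=2i+1\ge3$ we have $H^{a-1}(B)=A\otimes\Sym^iV'$, and $\ell$ maps this space into $J$ by Lemma \ref{lem-lin}(2).\fin
\end{exa}

The defects of degree one in dimension $d$ are the $k^1(T_j)$ with $j\in\{3,4,d\}$ and $j\le d$, and the $k^1(P_n)$ with $3\le n<d$. The next two lemmas vary them one at a time.

\begin{lem}\label{lem-T}
Let $j\in\{3,4,d\}$ with $3\le j\le d$. There is a datum $\cD$ such that $X(\cD,d)$ has $k^1(T_j)=\varphi$, while all its other defects are constant.
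\end{lem}
\begin{proof}
Start with $\cD_{j-1}(\varphi)$. If $j\ge4$, add to $B$ a smooth $U$-envelope $F^+$ of dimension $\min(j-2,3)$. On $F^+$ let $\alpha$ be the given marking, and let $\alpha'$ be its composition with the projection $U\to V$.

Since $B$ is a disjoint union of smooth envelopes, Proposition \ref{prop-glue}(1) shows that $k^a(P_q)=0$ for $a+2\le q<d$. The complex $T_{q-1}(B)$ is the constant sheaf on the components of dimension at least $q-1$. It vanishes for $q>j$.

Suppose that $F^+$ is among these components, which means $q<j$ and $q\le4$. Only $a=1,2$ are relevant, and $k^2(T_q)=0$ for $q=4$ because $H^1(B)=0$. For $a=1$, let $(x,c)\in A\oplus\QQ=H^0(B)$ satisfy $(x\otimes\ell,c\ell)=(\alpha-\alpha')(u)$ with $u\in U'$. On $F^+$ this reads $c\ell=u$, so $u=0$. Hence $(x,c)=0$ and $k^1(T_q)=0$.

For the remaining $q\le j$, Example \ref{exa-basic} shows that only $k^1(T_q)=\varphi$ varies. These $q$ satisfy $q=j$ or $5\le q<j$, and in the second case $k^1(T_q)$ is not a defect.
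\end{proof}

\begin{lem}\label{lem-P}
Let $n\ge3$. There is a marked variety of dimension at most $n+1$ with $k^1(P_n)=\varphi$, while all its other defects are constant.
\end{lem}
\begin{proof}
For $n\ge5$ use Lemma \ref{lem-T} with $j=d=n$. For $n\in\{3,4\}$ this does not suffice, since $k^1(T_n)$ is a further defect.

In these cases take the datum $\cD_{n-1}(\varphi)$. Let $E$ be an $n$-dimensional $U$-envelope of $Z=B\sqcup B$, marked by $\alpha$ and $\alpha'$. Let $Z'\supseteq Z$ be the disjoint union of $(n+1)$-dimensional $V'$-envelopes of the components of $Z$, and put $X=E\sqcup_ZZ'$. Write $g$ for the inclusion of $E\smallsetminus Z$. The complex $g_!\QQ$ is an extension of $\QQ_E$ by $\QQ_Z[-1]$, so it sits in perverse degree $n$. The triangle $g_!\QQ\to\QQ_X\to\QQ_{Z'}$ therefore gives
\[
P_n=g_!\QQ,\qquad P_{n+1}=T_{n+1}=\QQ_{Z'},\qquad T_q=\QQ_X\quad(q\le n),
\]
and all other $P_q$ vanish. The defects of $Z'$ are zero. For $a\le n-2$ we have $H^a(X,E)=H^a(Z',Z)=0$. So $H^a(X)$ embeds into $H^a(E)$, and $k^a(\QQ_X)=0$.

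By Lemma \ref{lem-tri}, $k^a(P_n)$ is computed on $\coker(H^\bullet(E)\to H^\bullet(Z))$ in degree $a-1$, for $a\le n-2$. This cokernel is zero in degree one. For $a=1$ we must count the pairs $(x,x')\in A\oplus A$, modulo $\QQ(\one,\one)$, that satisfy
\[
(x\otimes\ell,\,x'\otimes\ell)=(\one\otimes w+\theta,\,\one\otimes w)
\]
for some $w\in V'$ and $\theta\in\Theta$. The second coordinate forces $x'\in\QQ\one$. We may therefore normalize to $x'=0$, and then $w=0$. The condition becomes $x\otimes\ell\in\Theta$, so $k^1(P_n)=\varphi$.
\end{proof}

\subsection{Integral and arbitrary varieties}

For $d\ge4$, the members of degree at least two of a $d$-system form a $(d-1)$-system through $u'_{p,q}=u_{p,q+1}$ and $v'_q=v_{q+1}$. We call it the \emph{shifted system}.

\begin{prop}\label{prop-real}
Let $d\ge3$.
\begin{enumerate}
\item Every $d$-system of integral type is realized by some $X(\cD,d)$.
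\item Every $d$-system is realized by a connected marked variety $X$ of dimension $d$ with $N^1(X)=V$.
\end{enumerate}
\end{prop}
\begin{proof}
We argue by induction on $d$.

(1) Lemma \ref{lem-T} supplies data for the members of degree one. If $d\ge4$, realize the shifted system by a marked variety $B$ of dimension $d-1$, using (2). Regard $B$ as a datum with $U=V$, so that $J=0$. By Proposition \ref{prop-glue} it contributes $k^{a-1}(P_{q-1}(B))$ to $k^a(P_q)$, and $k^{a-1}(T_{q-1}(B))$ to $k^a(T_q)$. For $a\ge2$ these are the prescribed functions up to constants, and for $a=1$ they vanish by Lemma \ref{lem-low}(1). Let $\cD$ be the sum of all these data.

(2) Replacing the members $k^1(P_n)$ with $3\le n<d$ by zero gives a system of integral type. So by (1) and Lemma \ref{lem-P}, the given system is realized by a disjoint union $X'$ of dimension $d$.

It remains to cut down $N^1$. Choose a curve $C\subseteq X'$ that meets every connected component and whose irreducible components span the dual of $N^1(X')$. Let $E$ be a $d$-dimensional $V$-envelope of $C$, and put $X=X'\sqcup_CE$. A class in $N^1(X)$ that vanishes on $E$ vanishes on $C$, hence on $X'$, and so is zero. Thus $N^1(X)=N^1(E)=V$. In the triangle
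\[
\QQ_C[-1]\to\QQ_X\to\QQ_{X'}\oplus\QQ_E\xrightarrow{+1}
\]
the first term lies in $\pD^{\le2}$. So the second arrow is an isomorphism on $P_q$ and $T_q$ for $q\ge3$, and $X$ has the same defects as $X'$.
\end{proof}

This proves Theorem \ref{thm-main}(2) except for normal type.

\subsection{Cohen--Macaulay threefolds}

In dimension three the construction gives the whole table.

\begin{thm}\label{thm-CM}
Let $\varphi$ be semicontinuous on $V$, with $\dim V=r$. There are an integer $s$ and an integral Cohen--Macaulay marked threefold $X$ with $N^1(X)=V$ such that, for every embedding,
\[
\Lambda(Y)=\begin{pmatrix}
\cdot&\cdot&s&r-1+\varphi(\ell)&\cdot\\
\cdot&\cdot&\cdot&\cdot&\cdot\\
\cdot&\cdot&\cdot&\cdot&r-1+\varphi(\ell)\\
\cdot&\cdot&\cdot&\cdot&s\\
\cdot&\cdot&\cdot&\cdot&1
\end{pmatrix}.
\]
\end{thm}
\begin{proof}
In $\cD_2(\varphi)$ replace $V'$ by $V$ and $\Theta$ by $\Theta\cap(A\otimes V)$. This preserves Lemma \ref{lem-lin}(1). Let $X$ be the associated threefold, so that $k^1(T_3)=\varphi$. No lines need to be added in Proposition \ref{prop-glue}, and $B$ is a smooth surface. The exact sequence $0\to\cO_X\to\nu_*\cO_E\to\cO_B\to0$ then shows that $X$ is Cohen--Macaulay. Its analogue for constant sheaves shows that $\QQ_X[3]$ is perverse, and that $H^0(X)$, $H^1(X)$, $H^2(X)$ have dimensions $1$, $s$, $r$. Now apply Proposition \ref{prop-formula}.
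\end{proof}

\begin{rmk}
For $r=2$, any function with finite support on $\PP^1(\QQ)$ is semicontinuous. So a Cohen--Macaulay threefold of Picard number two can have any number of Lyubeznik tables, and the hypothesis on the Picard number in Corollary \ref{cor-main}(1) is sharp.

For general $r$, let $\varphi$ be the indicator function of the zeros of a nonzero rational form $f$. Apply Theorem \ref{thm-CM} to each of the $2^r$ bases $\pm b_1,\dots,\pm b_r$. Every nonzero element of $V$ is ample on one of the resulting threefolds. So their tables are all independent of the embedding exactly if the projective hypersurface $f=0$ has no rational point.\fin
\end{rmk}

\section{Normal varieties}

To obtain normal varieties we replace finite gluing by contraction. A \emph{fibration} is a surjection $f\colon Z\to S$ of varieties with connected fibers, where $S$ is marked. We write $Q(f)$ for the cone of $\QQ_S\to f_*\QQ_Z$. Classes in $V$ always act through $S$.

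\begin{rmk}\label{rmk-curves}
In Lemma \ref{lem-lef}, assume that $\dim S=n-1$ and that $S$ has a $V'$-marking for which $\Sym V'\to H^\bullet(S)$ is bijective in degrees $<n-1$. The same lemma, applied to each fiber, shows that $f\colon E\to S$ is a fibration. The triangle $\QQ_S\otimes\tilde H^\bullet(W)\to Q(f)\to\cC$ shows that $Q(f)\in\pD^{\ge n}$, and that
\[
H^\bullet(S)\otimes\tilde H^\bullet(W)\to H^\bullet(Q(f))
\]
is bijective in degrees $<n$ and injective in degree $n$. Only $H^{\le n-2}(S)$ occurs in these degrees. So $k^a(Q(f))=0$ for $a\le n-2$.\fin
\end{rmk}

\subsection{Contracting a fibration}

\begin{prop}\label{prop-contract}
Let $d\ge4$, and let $f\colon Z\to S$ be a fibration with $\dim Z<d$. There is a normal integral marked $d$-fold $X$ with $N^1(X)=V$ such that, for $a\le q-2$,
\begin{align*}
k^a(P_q(X))&=k^{a-1}(P_{q-1}(Q(f)))&&(q<d),\\
k^a(T_q(X))&=k^{a-1}(T_{q-1}(Q(f)))&&(q\le d).
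\end{align*}
\end{prop}
\begin{proof}
Let $S_0$ be a smooth $V$-envelope of dimension $d-2$. Let $Z_0\subseteq S_0\times\PP^d$ be a general complete intersection of very ample divisors of dimension $d-1$, with projection $f_0$ to $S_0$. Write $\bar f\colon\bar Z\to\bar S$ for the disjoint union of $f$ and $f_0$.

Embed $\bar S\subseteq W$ as in Lemma \ref{lem-env}(1), with $U=V$ and all factors of dimension greater than $2d$. Embed $\bar Z\subseteq\PP^t$, with $t\ge d$, so that the hyperplane class $h$ agrees on $Z_0$ modulo $V$ with that of $\PP^d$. Then $\bar Z\subseteq W\times\PP^t$. Let $E$ be the intersection of $c=\dim W+t-d$ general hypersurfaces of high degree through $\bar Z$.

As in Lemma \ref{lem-env}, $E$ is an integral complete intersection, smooth away from $\bar Z$, and $\Sym(V\oplus\QQ h)\to H^\bullet(E)$ is bijective in degrees $<d$ and injective in degree $d$. At a general point of a component of $\bar Z$ the conormal space has dimension greater than $c$, so the $c$ equations have independent differentials there. Thus $E$ is normal by Serre's criterion.

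Consider the pairs of distinct points outside $\bar Z$ that have the same image in $W$. They form a family of dimension $\dim W+2t<2c$, and each pair imposes $2c$ conditions on the equations. So $E\smallsetminus\bar Z\to W$ is injective. Let $\sigma\colon E\to X$ be the Stein factorization of $E\to W$. Then $X$ is normal and finite over $W$, hence marked. Topologically, $\sigma$ contracts the fibers of $\bar f$ and nothing else. The space $N^1(X)$ embeds into $N^1(E)=V\oplus\QQ h$ and has degree zero on the fibers of $f_0$, so it equals $V$.

Identify $\sigma(\bar Z)$ with $\bar S$ through the finite bijection between them. Proper base change gives a triangle
\[
\QQ_X\to\sigma_*\QQ_E\to Q(f)\oplus Q(f_0)\xrightarrow{+1}.
\]
By Lemma \ref{lem-lef}, the direct image of $\QQ_E$ on $W$ lies in $\pD^{\ge d}$. As $X\to W$ is finite, $\sigma_*\QQ_E\in\pD^{\ge d}$. So Lemma \ref{lem-tri} applies with $n=d$.

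Since $Q(f_0)\in\pD^{\ge d-1}$, the claim on $P_q$ follows. The number $k^a(T_q(X))$ is computed on
\[
M=\coker\bigl(H^\bullet(E)\to H^\bullet(T_{q-1}(Q(f)))\oplus H^\bullet(Q(f_0))\bigr).
\]
This map kills $\Sym V$. By Remark \ref{rmk-curves}, the induced map
\[
\Sym(V\oplus\QQ h)/\Sym V\to H^\bullet(Q(f_0))
\]
is bijective in degrees $<d-1$ and injective in degree $d-1$. Hence the same is true for $H^\bullet(T_{q-1}(Q(f)))\to M$. Since $a+1\le d-1$, the claim on $T_q$ follows.
\end{proof}

\subsection{Fibrations with prescribed defects}

We need fibered versions of Proposition \ref{prop-glue} and Lemma \ref{lem-P}.

\begin{lem}\label{lem-fibglue}
Let $\cD$ and $n$ be as in Proposition \ref{prop-glue}. There is a fibration $f\colon Z\to S$ with $\dim Z=n$ for which formulas (1) and (2) of that proposition hold with $Q(f)$ in place of $\QQ_X$.
\end{lem}
\begin{proof}
Embed the marked variety $B$ into a product of projective spaces by Lemma \ref{lem-env}(1). Let $S$ be the reduction of an $(n-1)$-dimensional complete intersection of ample divisors containing $B$. It may be reducible, but by Lemma \ref{lem-lef} it satisfies the hypotheses of Remark \ref{rmk-curves} with $V'=V$.

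Next embed $B\sqcup B\subseteq W$ by Lemma \ref{lem-env}(1), using $\alpha$ and $\alpha'$. Together with the map to $S$, this embeds $B\sqcup B$ into $S\times W$. Let $E$ be the reduced intersection of $\dim W-1$ general hypersurfaces of high degree through it, with projection $g\colon E\to S$. Identify the two copies of $B$ in $E$ to obtain $f\colon Z\to S$. The ample class $(b_1,b_1)$ of $S\times W$ descends, so $Z$ is projective, and $f$ is a fibration. There is a triangle
\[
Q(f)\to Q(g)\to\QQ_B\xrightarrow{+1}.
\]
By Remark \ref{rmk-curves}, Lemma \ref{lem-tri} applies to it, and in degrees $<n$ the image of $H^\bullet(Q(g))$ in $H^\bullet(B)$ is $\Sym V\cdot J=J$.
\end{proof}

\begin{lem}\label{lem-fibP}
Let $n\ge3$ and let $\varphi$ be semicontinuous. There is a fibration $f'\colon Z'\to F$ with $\dim Z'=n$ such that $k^1(P_n(Q(f')))=\varphi$, while all other functions $k^a(P_q(Q(f')))$ and $k^a(T_q(Q(f')))$ with $1\le a\le q-2$ are constant.
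\end{lem}
\begin{proof}
Repeat the previous construction for $\cD_{n-1}(\varphi)$, with $S=F$ and with the trivial covering $B\to F$ in place of the inclusion. The proof remains valid because $J$ is a $\Sym V'$-module. We obtain $f\colon Z\to F$ with $Q(f)\in\pD^{\ge n}$. By Example \ref{exa-basic}, $k^1(Q(f))=\varphi$, and $k^a(Q(f))$ is constant for $2\le a\le n-2$.

We first split $Q(f)$. In high degree, any $n$ points outside $B\sqcup B$ impose independent conditions on the hypersurfaces through $B\sqcup B$. Since $n>\dim F$, a general hypersurface contains no component of any fiber of the intersection of the preceding ones. So all fibers of $f$ are curves. As in Proposition \ref{prop-contract}, $E$ is smooth away from $B\sqcup B$ and generically along it. Hence the general fiber of $E\to F$ is smooth and connected, and that of $f$ is irreducible.

An ample class on $Z$ defines a map $\QQ_F[-2]\to Q(f)$. Its cone has cohomology sheaves only in degrees $1$ and $2$, and the second has support of dimension at most $n-2$. So the cone lies in $\pD^{\le n}$. Therefore $Q(f)\in\pD^{\le n+1}$, and the simple perverse sheaf $\QQ_F[n-1]$ maps onto $\pH^{n+1}Q(f)\ne0$. It follows that
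\[
Q(f)=P_n(Q(f))\oplus\QQ_F[-2],
\]
and so $k^a(P_n(Q(f)))=k^a(Q(f))$ for $a\le n-2$.

We now make the functions $k^a(T_q)$ constant by inserting chains of lines. Choose line bundles $\cN_0,\dots,\cN_r$ on $F$ whose classes span $V$ and whose product is trivial. Over $B$, join the bundles $\PP(\cO\oplus\cN_i)$ into a chain $C\to B$, gluing the $\cN_i$-section of each to the $\cO$-section of the next. For each $i$ there is a line bundle $\cM_i$ on $C$ that is trivial on the links before the $i$-th, is $\cO(1)$ on that link, and is the pullback of $\cN_i$ on the later ones. It restricts to $\cO$ and $\cN_i$ at the two ends of the chain.

Attach these ends to the two copies of $B$ in $E$, and call the result $f'\colon Z'=E\cup C\to F$. Contracting $C$ to $B$ gives a morphism $Z'\to Z$. The bundle $\bigotimes_i\cM_i$ extends trivially over $E$ and is relatively ample for this morphism, so $Z'$ is projective. The cone of $Q(f)\to Q(f')$ is a sum of copies of $\QQ_F[-2]$. Thus $Q(f')$ lies in perverse degrees $n$ and $n+1$, and $P_n(Q(f'))=P_n(Q(f))$. As $H^1(F)=0$, the complex $P_{n+1}(Q(f'))$ is a sum of copies of $\QQ_F[-2]$, so its $k^a$ vanish for $a\le n-1$.

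It remains to see that $k^a(Q(f'))$ is constant for $a\le n-2$. Consider
\[
H^{a-1}(B\sqcup B)\xrightarrow{\ \delta\ }H^a(Z')\to H^a(E)\oplus H^a(C).
\]
By Lemma \ref{lem-lef} and hard Lefschetz on $F$, the class $\ell$ is injective on the last term. The bundles $\cM_i$ and the pullbacks from $B$ show that $V\cdot H^0(B\sqcup B)$ lies in the image of $H^2(C)$. Since $\delta$ is $H^\bullet(F)$-linear, $V$ annihilates its image. So the kernel of $\ell$ on $H^a(Z')$ is the image of $\delta$, whatever $\ell$ is. Finally, $f'$ has a section, so $f'_*\QQ_{Z'}=\QQ_F\oplus Q(f')$, and $k^a(\QQ_F)=0$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm-main}(2)]
Let a $d$-system of normal type be given. If $d=3$ it is zero, and a smooth $V$-envelope realizes it.

Let $d\ge4$, and pass to the shifted system. Replace its members $k^1(P_n)$ with $3\le n<d-1$ by zero. By Proposition \ref{prop-real}(1), the result is realized by some $X(\cD,d-1)$. Let $f$ be the disjoint union of the fibration that Lemma \ref{lem-fibglue} attaches to $(\cD,d-1)$ and of the fibrations that Lemma \ref{lem-fibP} attaches to the omitted members.

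Proposition \ref{prop-contract} gives a normal integral $d$-fold $X$ with $N^1(X)=V$ whose defects of degree at least two are the prescribed ones, up to constants. Its defects of degree one vanish by Lemma \ref{lem-low}(2). So $X$ realizes the system.
\end{proof}

\end{document}
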